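\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Global dynamics and exact synchronization criterion for a ring of pulse-coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a comment on the work of D\'{\i}az-Guilera {\it et al.}, Vilar showed by examples that linear return maps miss part of the dynamics of a unidirectional ring of pulse-coupled oscillators. He also asserted that synchronization needs a phase response curve that is both excitatory and increasing. We determine the long-time behavior of this ring for any number of oscillators and for monotone response curves of arbitrary sign, with avalanches and resettings to zero included. Every orbit is asymptotically periodic. For increasing curves we obtain a necessary and sufficient condition for almost all initial conditions to synchronize; on a ring of given size, it does not require excitation. For linear curves we find the whole synchronization region and, for large rings with decreasing inhibitory coupling, the exact boundary between phase locking and the longer periods observed by Vilar.
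\end{abstract}

\maketitle

\section{Introduction}

In Ref.~\cite{Vilar}, Vilar examines the description that D\'{\i}az-Guilera {\it et al.}~\cite{DPA} gave of a ring of pulse-coupled oscillators with unidirectional coupling. His simulations show that, when pulses can reset the phase to zero, the ring may end in states in which each oscillator fires several times per period. For the linear phase response curve (PRC) $\Delta(\phi)=\alpha+\epsilon\phi$, he finds phase locking for some inhibitory parameters and longer periods for others. He also asserts that synchronization calls for a PRC that is at once excitatory and increasing. The comment does not establish which final states are possible or where the boundaries between them lie. Here we address both questions, for nonlinear as well as linear curves.

The closest earlier result is that of Vilar and Corral~\cite{VC}: on this ring almost all initial conditions synchronize if $\Delta>0$ and $\Delta'>0$, as in the all-to-all theorem of Mirollo and Strogatz~\cite{MS}. We borrow their idea of a permanent capture and extend it to resettings. Dror {\it et al.}~\cite{Dror} gave a criterion for the local stability of locked states. Guardiola and D\'{\i}az-Guilera~\cite{GD} estimated the probabilities of the locked patterns for $\alpha=0$, using the number of oscillators that get a pulse before firing; our integer $K$ plays a similar role. N\'u\~nez {\it et al.}~\cite{NWD} found a size-dependent critical coupling for one particular discontinuous PRC, on a unidirectional ring in which one oscillator is given a refractory period. The use of $1$-norms for monotone oscillators is due to Mauroy and Sepulchre~\cite{Mauroy}, and comparison with constant states is the classical device for scalar conservation laws~\cite{Kruzhkov}. Our proofs do not assume any of these results.

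The ring has $N\ge2$ oscillators, labeled modulo $N$, whose phases $\phi_i\in[0,1)$ grow at unit speed. On reaching $1$, oscillator $i$ fires, restarts from $0$, and sends a pulse to $i+1$. A pulse that arrives at phase $x$ moves the receiver to $h(x)$ and so delays it by $d(x)$, where
\begin{equation}
h(x)=\min\{1,\max\{0,x+\Delta(x)\}\},\qquad d(x)=x-h(x).
\end{equation}
If $h(x)=1$ the receiver fires at once.

We call the PRC {\it decreasing} if all its difference quotients lie in $[-1,0]$, and {\it increasing} if it is $C^1$ with $\Delta'>0$ and $h(1)>0$. Its sign is arbitrary and may change. Only $h$ matters, so the case $h\equiv0$ counts as decreasing. We assume $h(0)<1$, since otherwise the first firing synchronizes the ring. The two classes cover all linear curves with $\epsilon\ge-1$ and $\alpha<1$.

A {\it tie} is a pulse that arrives just as the receiver reaches the threshold by itself. We count it after the firing, at $x=0$, if $h(1)<1$, and before the firing, at $x=1$, if $h(1)=1$. Arrival phases thus lie in $J=[0,1)$ or in $J=(0,1]$, respectively. Unless $\Delta(0)>0>\Delta(1)$, a tie has no effect, which is the usual refractory rule.

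A {\it cycle} is the stretch between two consecutive firings of an oscillator. Its length is $1+Q$, where $Q$ is the sum of the delays received in it. A cycle that contains two pulses is strictly longer than a cycle of the sender. Hence the shortest cycle completed up to any given firing contains at most one pulse, and every cycle satisfies
\begin{equation}
Q\ge0\qquad\text{or}\qquad Q\ge d(x')\ \text{ for some }x'\in J. \label{short}
\end{equation}
Since $\min d>-1$, firings cannot accumulate in a finite time.

We say that an orbit {\it locks} if all cycle lengths tend to a common limit and the lags between neighbors converge. It {\it synchronizes} if the time from each firing to the nearest firing of every other oscillator tends to zero. A {\it train} is a periodic pattern in which every oscillator repeats the firings of its predecessor after one and the same lag; its cycles may have different lengths.

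We will show that, in both classes, every orbit locks or tends to a train. For $N\ge3$, almost every orbit synchronizes if and only if the PRC is increasing and
\begin{equation}
x+(N-2)\,d(x)<1\qquad\text{for all }x\in(\xi,1), \label{crit}
\end{equation}
where $\xi$ is the largest zero of $h$, or $\xi=0$ if there is none.

\section{Decreasing coupling}

Let $K_i$ be the number of times that oscillator $i$ fires before it gets its first pulse, and let $K=\sum_iK_i$.

\medskip
\noindent{\bf Theorem 1.} {\it Consider a decreasing PRC and any initial condition. If $K=0$, the ring fires in unison. Otherwise there are numbers $y_1,\dots,y_N$ and $q_1,\dots,q_K$ such that, asymptotically, $i$ fires a time $1-y_i$ after $i-1$, and the cycle lengths of each oscillator run periodically through $1+q_1,\dots,1+q_K$. They satisfy
\begin{equation}
h(y_i+q_k)=y_i\ \text{ for all }i,k,\qquad \sum_iy_i+\sum_kq_k=N-K. \label{limit}
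\end{equation}
Either all the $q_k$ are equal, and the orbit locks, or all the $y_i$ are equal, and it tends to a train. For $N\ge3$ there is an open set of initial conditions that do not synchronize.}
\medskip

Both $h$ and $d$ are now nondecreasing, so $h(x)+d(x')$ lies between $x$ and $x'$. Moreover, $h$ maps $J$ into $J$: this is clear if $h(1)<1$, and if $h(1)=1$ then $h(x)\ge x$.

Let $i$ get a pulse at phase $x$, and the next one a time $1+Q$ later. By Eq.~(\ref{short}), $h(x)+Q$ is at least as large as some point of $J$, so $i$ fires between the two pulses. No cycle can therefore contain two pulses, and $Q$ equals $0$ or some $d(x')$. It follows that $h(x)+Q\in J$. Thus $i$ fires exactly once between the two pulses, and the second one arrives at phase $h(x)+Q$.

The $n$th firing of $i-1$ is then followed, after a time $1-h(x)$, by the $(n+K_i)$th firing of $i$. If $K=0$ these lags add up to zero around the ring, which fires in unison. If $K\ge1$, linking the two firings splits all firings into $K$ chains, which we call waves. A turn around the ring raises the index by $K$, so the waves visit every oscillator in a fixed cyclic order.

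Wait until every oscillator has fired and has received a pulse. For the moment let $y_i$ be the value of $h$ at the last pulse received by $i$, and $q_k$ the value of $d$ at the last pulse sent by wave $k$. When wave $k$ reaches oscillator $i$, the only change is
\begin{equation}
(y_i,q_k)\to\bigl(h(x),d(x)\bigr),\qquad x=y_i+q_k. \label{rule}
\end{equation}
Let $p_i$ be the last firing time of $i$. Then $p_{i-1}-p_i=y_i+q_k$ for the $K$ oscillators that have been reached by a wave $k$ since $p_i$, and $p_{i-1}-p_i=y_i-1$ for the others. Summing over $i$ gives the second relation in Eq.~(\ref{limit}).

To prove convergence, consider for $c\in[0,1]$
\begin{equation}
E(c)=\sum_i|y_i-h(c)|+\sum_k|q_k-d(c)|.
\end{equation}
Rule (\ref{rule}) replaces two terms by $|h(x)-h(c)|+|d(x)-d(c)|=|x-c|$. Let $w=y_i-h(x)=d(x)-q_k$ be the amount exchanged. The sum of the two old terms is at least $|x-c|$, and also at least $2|w|-|x-c|$. Hence $E(c)$ never increases, and $\int_0^1E\,dc$ drops by at least $w^2/2$. The exchanges therefore tend to zero.

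Each wave meets each oscillator within a bounded number of firings, so every accumulation point $(y^*,q^*)$ satisfies Eq.~(\ref{limit}). The inequality just used, with $c=y_i^*+q_k^*$, shows that $\sum|y_i-y_i^*|+\sum|q_k-q_k^*|$ never increases. The state thus converges.

If the limit had $y_i<y_j$ and $q_k<q_l$, then $h$ would be smaller and $d$ larger at $y_i+q_l$ than at $y_j+q_k$. This is impossible for two nondecreasing functions, which proves the alternative.

Finally, for $N\ge3$ the equation $(N-1)x+h(x)=1$ has a root $x\in(0,1)$, and $h(x)<1$. There is an orbit in which $i$ fires at the times $(nN-i)x$ and all pulses arrive at phase $x$. It has no ties and no avalanches, so nearby orbits have arrival phases close to $x$ until rule (\ref{rule}) applies. From then on each arrival phase lies between two earlier ones. These orbits cannot synchronize, and the proof is complete.

\section{Increasing coupling}

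We say that a pulse {\it captures} its receiver if $h(x)$ is $0$ or $1$. An oscillator that is never captured is {\it free}, and $L$ denotes the number of free oscillators.

\medskip
\noindent{\bf Theorem 2.} {\it Consider an increasing PRC.

(a) If $L=0$, then after a finite time the ring either fires in unison or follows a train of period $N$ and lag $1$. If $L\ge1$, the orbit locks.

(b) For almost every initial condition, $L\le1$.

(c) If Eq.~(\ref{crit}) holds, almost every orbit synchronizes, and it does so in a finite time unless $\Delta(1)=0$. If Eq.~(\ref{crit}) fails, there is an open set of initial conditions that do not synchronize.}
\medskip

Let $1-\eta$ be the smallest phase at which $h=1$, with $\eta=0$ if there is none. A pulse fails to capture exactly when $\xi<x<1-\eta$; in particular, ties capture. On $I=[\xi,1-\eta]$ the delay $d=-\Delta$ is strictly decreasing. It equals $x$ to the left of $I$ and $x-1$ to the right, so $-\eta\le d\le\xi$.

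By Eq.~(\ref{short}), all cycles last at least $1-\eta$. A second pulse within a cycle therefore arrives at a phase of at least $1-\eta$ and ends that cycle, with $d\le0$. Consequently
\begin{equation}
-\eta\le Q\le\xi<1. \label{bounds}
\end{equation}

Consider two consecutive pulses, separated by $1+Q$. If the first captures, it leaves the receiver at phase $0$. For $Q\le0$ the receiver fires when the second arrives. For $Q>0$ it fires after one time unit and is then reset from the phase $Q\le\xi$. Thus a capture is followed by captures forever. If neither pulse captures and the first arrives at $x$, then $-\eta<h(x)+Q<1+\xi$. The second arrival phase lies in $(\xi,1-\eta)$ and is congruent to $h(x)+Q$ modulo $1$, so the two are equal. The receiver has then fired exactly once in between.

Fix an integer time $T$ by which every oscillator has received two pulses and every oscillator that is not free has been captured twice. Number the firing times $t_i(n)$ so that $t_i(0)\le T<t_i(1)$, and put $Q_i(n)=t_i(n)-t_i(n-1)-1$. Let $r_i=1$ if $t_i(0)\le t_{i-1}(0)$, and $r_i=0$ otherwise. Let $x_i(n)$ be the arrival phase of the pulse sent at $t_{i-1}(n)$. For a free oscillator we have found
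\begin{equation}
x_i(n)=h(x_i(n-1))+Q_{i-1}(n),\qquad Q_i(n+r_i)=d(x_i(n)). \label{free}
\end{equation}
For a captured one, with $Q^+=\max(Q,0)$ and $Q^-=\min(Q,0)$,
\begin{align}
t_i(n+r_i)&=\min\{t_{i-1}(n)+1,\;t_{i-1}(n+1)\}, \label{min}\\
Q_i(n+r_i)&=Q^+_{i-1}(n)+Q^-_{i-1}(n+1). \label{capt}
\end{align}
Equation (\ref{min}) holds for $n\ge-1$ and the others for $n\ge0$. The lags $g_i(n)=t_{i-1}(n)-t_i(n)$, which sum to zero, are
\begin{equation}
g_i(n)=\begin{cases}
x_i(n), & i\text{ free},\ r_i=1,\\
h(x_i(n))-1, & i\text{ free},\ r_i=0,\\
Q^+_{i-1}(n), & i\text{ captured},\ r_i=1,\\
-1-Q^-_{i-1}(n+1), & i\text{ captured},\ r_i=0.
\end{cases} \label{lags}
\end{equation}

\medskip
\noindent{\it Proof of (a).} Suppose first that $L=0$. In this section we put $K=\sum r_i$ and $m=N-K$. If $m=0$, all the lags are nonnegative, so they vanish and the ring fires in unison. If $m\ge1$, composing Eq.~(\ref{min}) around the ring gives, for large $n$,
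\[
t_i(n)=\min_{0\le s\le N}\,[\,t_i(n+m-s)+s\,].
\]
The terms with $s\le m$ exceed $t_i(n)$. Hence $K\ge1$, and $\tau(n)=t_i(n)-n$ obeys
\[
\tau(n)=m+\min_{1\le j\le K}\tau(n-j).
\]
The minimum on the right never decreases, because each new value exceeds it. So $\tau$ is eventually nondecreasing, and then $\tau(n)=m+\tau(n-K)$. This means that all delays are nonnegative and that $t_i(n+K)=t_i(n)+N$. By Eq.~(\ref{min}), each oscillator fires one time unit after its predecessor. We have a train whose $K$ delays add up to $N-K$, so that
\begin{equation}
1\le N-K\le K\xi. \label{train}
\end{equation}

For $L\ge1$ we compare two solutions of Eqs.~(\ref{free}) and (\ref{capt}) that have the same free oscillators, the same $r_i$, and free arrival phases in $I$. Their lags are defined by Eq.~(\ref{lags}), and $\delta$ denotes the difference between the two solutions. Let $\sigma_i=-1$ in the third case of Eq.~(\ref{lags}) and $\sigma_i=1$ in the others, and define
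\begin{equation}
V(n)=\sum_i\sigma_i\,|\delta g_i(n)|.
\end{equation}
We claim that, for $n\ge1$,
\begin{equation}
\sigma_i\bigl(|\delta g_i(n)|-|\delta g_i(n-1)|\bigr)\ \ge\ |\delta Q_i(n)|-|\delta Q_{i-1}(n)|. \label{key}
\end{equation}
For a captured oscillator this is the triangle inequality in Eq.~(\ref{capt}), combined with $|\delta Q|=|\delta Q^+|+|\delta Q^-|$. For a free one we use $|\delta h|=|\delta x|+|\delta d|$, which holds on $I$. For either value of $r_i$, the left side minus the right side is
\begin{equation}
e_i(n)=|\delta x_i(n)|-|\delta h(x_i(n-1))|+|\delta Q_{i-1}(n)|,
\end{equation}
and this is nonnegative by Eq.~(\ref{free}). The right sides of Eq.~(\ref{key}) cancel around the ring, so
\begin{equation}
V(n)-V(n-1)\ge\sum_{i\ \rm free}e_i(n)\ge0. \label{mono}
\end{equation}

For each $c\in I$ there is a constant solution $x\equiv c$, $Q\equiv d(c)$. The sum $G(c)$ of its lags is continuous in $c$ but need not vanish. Notice from Eq.~(\ref{lags}) that
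\begin{equation}
V(n)=\sum_i\delta g_i(n)\quad\text{if all the terms involved have }\delta x\ge0,\ \delta Q\le0. \label{ordered}
\end{equation}

Compare the orbit with the constant solution $c$. Since $V$ is bounded uniformly in $c$, the series $\sum_n\int_Ie_i(n)\,dc$ converges. The functions $e_i(n)$ are uniformly Lipschitz in $c$, so they tend to zero uniformly. At $c=x_i(n-1)$ we have $e_i(n)=2|x_i(n)-x_i(n-1)|$, and therefore these increments tend to zero.

For a free oscillator this gives $Q_i(n)-Q_i(n-1)\to0$ and $Q_i(n)-Q_{i-1}(n)\to0$. Equation (\ref{capt}) passes both properties on to the captured oscillators that follow it. As $d$ is strictly monotone on $I$, there is a sequence $c_n\in I$ with $c_{n+1}-c_n\to0$ such that $x_i(n)-c_n\to0$ for all free $i$ and $Q_i(n)-d(c_n)\to0$ for all $i$. Every accumulation point of $c_n$ is a zero of $G$.

Suppose that $c_n$ does not converge. Take $c$ strictly between its lower and upper limits; it is an accumulation point, so $G(c)=0$. For arbitrarily large $n$, Eq.~(\ref{ordered}) applies to the orbit and this constant solution, and gives $V(n)=0$. By Eq.~(\ref{mono}), all the $e_i$ vanish after the first such step. Then $|\delta Q_{i-1}(n)|\le|\delta h(x_i(n-1))|$, so $\delta x_i(n-1)\ge0$ implies $\delta x_i(n)\ge0$. The arrival phases never fall below $c$ again, which contradicts the choice of $c$. Hence $c_n$ converges to a zero of $G$, and the orbit locks.

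\medskip
\noindent{\it Proof of (b).} Captures collapse volumes, so instability alone would not exclude a basin of positive measure. We must follow perturbations through the transient.

Let $q_i$ be the total delay received by $i$ since its last firing, and $y_i$ the value of $h$ at its last pulse. Initially set $q_i=0$ and $y_i=\phi_i(0)-\phi_{i-1}(0)$. When $i-1$ fires,
\begin{equation}
x\equiv y_i+q_{i-1}\pmod 1,\qquad y_i\to h(x),\qquad q_i\to q_i+d(x),\qquad q_{i-1}\to0. \label{event}
\end{equation}
Avalanches are processed in their causal order. Ties have $d=0$, and their order is immaterial.

An itinerary is a finite list of such events. It records who fires, the integer subtracted in Eq.~(\ref{event}), and which of the branches $h=0$, $h=1$, $h=x+\Delta$ applies. There are countably many itineraries. On each of them, the variables agree with $C^1$ functions of the initial phases, obtained by composing the branches with $\Delta$ extended to a $C^1$ function on the line. Let a dot denote their derivative in a direction $v\in\mathbb R^N$, and put
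\begin{equation}
W=\sum_i|\dot y_i|-\sum_i|\dot q_i|.
\end{equation}
At all times $\sum_i(\dot y_i+\dot q_i)=0$. Initially $W>0$ unless all the components of $v$ are equal.

On the branch $h=x+\Delta$, the new $|\dot y_i|$ is $(1+\Delta')|\dot x|$, while $|\dot q_i|$ grows by at most $\Delta'|\dot x|$. So $W$ changes by at least $|\dot x|-|\dot y_i|+|\dot q_{i-1}|\ge0$. At a capture preceded by $\dot y_i=0$, the event merely transfers $\dot q_{i-1}$ to $\dot q_i$, and again $W$ does not decrease. After the first capture of $i$, $\dot y_i=0$ holds automatically. Thus one linear condition on $v$ for each captured oscillator makes $W$ nondecreasing. Any $N-2$ linear conditions are met by some $v$ with unequal components.

Suppose now that $L\ge2$ on a set $S$ of positive measure. Passing to a subset, we may assume that $T$, the itinerary up to $T$, the free oscillators, and the $r_i$ are the same throughout $S$. Take a density point $\phi\in S$ and a direction $v$ for which $W>0$ at time $T$. There are points $\phi+\lambda v+o(\lambda)$ in $S$ as $\lambda\to0^+$. Compare their orbits with that of $\phi$.

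At time $T$, a free oscillator has $y_i=h(x_i(0))$ and $q_i=r_i\,d(x_i(0))$. A captured one has $\delta y_i=0$; in addition $q_i=g_i(0)$ if $r_i=1$, whereas $q_i=0$ and $g_i(0)=-1$ if $r_i=0$. Therefore, for small $\lambda$,
\[
V(0)=\sum_i|\delta y_i|-\sum_i|\delta q_i|=\lambda W+o(\lambda)>0.
\]
By (a), however, the two orbits tend to constant solutions at zeros of $G$, so Eq.~(\ref{ordered}) gives $V(n)\to0$. This contradicts Eq.~(\ref{mono}) and proves (b).

The same argument yields a fact needed below. {\it If $\xi>0$, then for almost every initial condition no oscillator $i$ is first captured at the exact phase $\xi$ while another oscillator $j$ is still uncaptured.} Suppose that this happens on a set of positive measure, with a fixed itinerary that ends at this pulse. At $x=\xi$ we may use the branch $h=x+\Delta$. For each of the other $N-2$ oscillators impose $\dot y=0$ just before its first capture, or at the end if it has not been captured. This leaves a direction with $W>0$ after the pulse. At a density point $\dot x=0$, since $x$ is constant on the set, and so $\dot y_i=0$. Only $\dot y_j$ can then differ from zero, and $\dot y_j=-\sum_k\dot q_k$ gives $W\le0$, a contradiction.

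\medskip
\noindent{\it Proof of (c).} Suppose that Eq.~(\ref{crit}) fails at $x_0\in(\xi,1)$. Then $N\ge3$, and $\mu=(1-x_0)/(N-2)$ satisfies $0<\mu\le d(x_0)\le\xi<x_0$. It follows that $d\ge\mu$ on $[\mu,x_0]$.

Consider the states in which $\phi_j\le\phi_{j+1}\le\dots\le\phi_{j-1}$ for some $j$, and all $N$ gaps between consecutive phases on the circle are at least $\mu$, except possibly $\phi_{j+1}-\phi_j$. (The nonsynchronizing solution of Ref.~\cite{NWD} has this ordering too.) This set has interior points, because $(N-1)\mu=1-x_0+\mu<1$.

The next oscillator to fire is $j-1$, alone. Its pulse arrives at a phase equal to the gap between $j-1$ and $j$, which lies between $\mu$ and $1-(N-2)\mu=x_0$. The pulse moves $j$ back by at least $\mu$, so the new state has the same form, with $j-1$ in place of $j$. Firings thus stay at least $\mu$ apart forever, and there is no synchronization.

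Assume now Eq.~(\ref{crit}). By (b) we may take $L\le1$. Let first $L=1$, and let $x(n)\to c$ be the arrival phases at the free oscillator.

If $d(c)>0$, each captured oscillator eventually fires one time unit after its predecessor. The free oscillator then receives its own firings delayed by $N-1$, so that
\begin{equation}
x(n)=N-1-\ell-\sum_{j=1}^{\ell}d(x(n-j)) \label{delay}
\end{equation}
for a fixed integer $\ell\ge0$. In the limit, $c+\ell\,d(c)=N-1-\ell$. The left side is positive, so $\ell\le N-2$. By Eq.~(\ref{crit}) it is then at most $1$, which forces $\ell=N-2$ and $c\in\{\xi,1\}$. For $N=2$ we would have $x(n)=1$, which is impossible for a free oscillator. For $N\ge3$, $c=1$ would give $d(c)=0$, so $c=\xi$. But if $z>\xi$ is the smallest of $N-2$ consecutive values of $x(n)$, the next value is at least $1-(N-2)d(z)>z$. The sequence cannot tend to $\xi$.

Hence $d(c)\le0$ and $Q^+\to0$. By Eq.~(\ref{min}), each captured oscillator fires within a vanishing time of its predecessor, and the ring synchronizes. In particular, $c=0$ or $h(c)=1$. If $c=0$ or $c=1-\eta<1$, then $d(x(n))\le0$ for large $n$. All the captured oscillators would fire exactly with the free one, which would itself be captured. So $L=1$ is possible only if $c=1$ and $\Delta(1)=0$.

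It remains to exclude trains when $L=0$. A train needs $\xi>0$, and Eq.~(\ref{crit}) then gives $(N-1)\xi\le1$. By Eq.~(\ref{train}), $K=N-1$, $\xi=1/(N-1)$, and all delays eventually equal $\xi$. Here $N\ge3$, since $\xi<1$. In this train the ring emits on average $N-1$ pulses per unit time, all of which arrive at phase $\xi$.

A pulse that reaches an already captured oscillator at phase $\xi$ ends a cycle of the sender with $Q=\xi$. The sender must itself have received a pulse at phase $\xi$, exactly one time unit earlier. Going backward, every such pulse descends from a first capture at phase $\xi$, and each of these has at most one descendant per unit time. So at least $N-1\ge2$ oscillators are first captured at phase $\xi$. The earliest of these captures is of the kind just shown to have measure zero. This completes the proof.

\medskip
Equation (\ref{crit}) holds for every $N$ if and only if $\Delta(0)\ge0$. We thus recover the theorem of Ref.~\cite{VC}, together with its converse for monotone curves. The bound in (b) cannot be lowered. If Eq.~(\ref{crit}) fails while $(N-1)\xi<1$, Eq.~(\ref{train}) has no solution, and almost every orbit in the open set of (c) has exactly one free oscillator. An example is $N=3$ with $\Delta(\phi)=-0.2+0.1\phi$.

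\section{Linear coupling}

We now take $\Delta(\phi)=\alpha+\epsilon\phi$, with $\epsilon\ge-1$ and $\alpha<1$.

\medskip
\noindent{\bf Corollary.} {\it For $N\ge3$, almost every orbit synchronizes if and only if $\epsilon>0$ and one of the following holds:
\begin{equation}
\alpha\ge0;\qquad
-\epsilon<\alpha<0\ \text{ and }\ N-1\le\frac{1+\epsilon}{|\alpha|};\qquad
\alpha=-\epsilon\ \text{ and }\ N-1<\frac{1+\epsilon}{|\alpha|}. \label{region}
\end{equation}}

Indeed, Theorem 1 excludes $\epsilon\le0$ and $h\equiv0$. For $\epsilon>0$ and $\alpha\ge0$, Eq.~(\ref{crit}) is immediate. If $\alpha+\epsilon<0$, then $d(1)>0$ and it fails near $x=1$. In the remaining cases $\xi=|\alpha|/(1+\epsilon)$. The left side of Eq.~(\ref{crit}) is affine on $I$, with end values $(N-1)\xi$ and $1-(N-1)\eta$, and is at most $x$ beyond $I$. Since $\eta=0$ exactly when $\alpha=-\epsilon$, Eq.~(\ref{region}) follows.

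Excitation is therefore not required on a ring of given size. The inhibitory curve $\alpha=-0.3$, $\epsilon=0.3$, used in Fig.~3(e) of Ref.~\cite{Vilar} to illustrate the absence of synchrony, synchronizes almost every orbit precisely for $N\le5$. The ring of $41$ oscillators of that figure does so for $\alpha=-\epsilon$ whenever $0<\epsilon<1/39$.

We turn to the decreasing inhibitory curves, $\alpha\le0$ and $-1\le\epsilon<0$. Here $K\ge1$ and $d$ is strictly increasing. In Eq.~(\ref{limit}), equal $q_k$ then imply equal $y_i$, so the $y_i$ always have a common value $y$. If $y>0$, all arrival phases tend to the same $x>\xi$, and $N-K=Nh(x)+Kd(x)>K\xi$. If $y=0$, all $q_k$ lie in $[0,\xi]$ and $N-K\le K\xi$. The first firings thus decide the outcome:
\begin{equation}
\frac KN<\frac1{1+\xi}:\ \text{locking},\qquad
\frac KN\ge\frac1{1+\xi}:\ \text{a train with $K$ firings every $N$ time units}. \label{dich}
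\end{equation}
Figures 1 and 2 of Ref.~\cite{Vilar} are the trains with $(N,K)=(3,2)$ and $(5,4)$.

For random initial phases $K/N$ has a limit that can be computed. Put $a=1+\epsilon$ and $D=d(1)=\min\{1,-\alpha-\epsilon\}$, and define
\begin{equation}
\kappa=\frac12+\int_0^1d(x)F(x)\,dx,\qquad
F(x)=\int_0^x\sum_{0\le k<z/D}\frac{(z-kD)^k}{a^k\,k!}\,e^{-(z-kD)}\,dz. \label{kappa}
\end{equation}
If $h\equiv0$, the sum reduces to $e^{-z}$.

\medskip
\noindent{\bf Theorem 3.} {\it Let $\alpha\le0$ and $-1\le\epsilon<0$, and let the initial phases be independent and uniform. Then $K/N\to\kappa$ in probability. Except with a probability exponentially small in $N$, the orbit locks if $\kappa(1+\xi)<1$, and it tends to a train with unequal cycles if $\kappa(1+\xi)>1$.}
\medskip

Let $\phi_i$ now denote the initial phases, let $u_i=1-\phi_i$, and let $s_i$ be the first firing time of $i$. At most one pulse precedes this firing, so
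\begin{equation}
s_i=\begin{cases}u_i,&u_i\le s_{i-1},\\ u_i+d(\phi_i+s_{i-1}),&u_i>s_{i-1},\end{cases}
\qquad K_i=\lfloor\phi_i+s_{i-1}\rfloor\le2. \label{first}
\end{equation}
Since $s_{i-1}\ge u_{i-1}$, we have $s_i=u_i$ whenever $u_i\le u_{i-1}$. Hence $K_i$ is determined by $u_{i-\ell},\dots,u_i$ unless $u_{i-\ell}<\dots<u_{i-1}$, an event of probability $1/\ell!$. For the same reason, Eq.~(\ref{first}) defines a stationary sequence on the infinite line, in which $s_{i-1}$ is independent of $\phi_i$. There the mean of $K_i$ equals the mean $\langle s\rangle$ of $s_{i-1}$.

On the ring, replace $K_i$ by $0$ or by $2$ on the exceptional event. This encloses $K$ between two sums whose means are within $2N/\ell!$ of $N\langle s\rangle$. Changing one phase alters either sum by at most $2(\ell+1)$. By the bounded-differences inequality~\cite{McD}, each sum deviates from its mean by more than $N\rho$ with probability at most $2\exp[-N\rho^2/(2(\ell+1)^2)]$. Taking $\ell$ large and fixed shows that any given deviation of $K/N$ from $\langle s\rangle$ is exponentially unlikely.

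Let $P$ be the distribution function of the stationary $s$. Averaging Eq.~(\ref{first}) gives $\langle s\rangle=\frac12+\int_0^1d(x)P(x)\,dx$. For $z\le1$, the first case of Eq.~(\ref{first}) contributes $\langle\min(s,z)\rangle$ to $P(z)$. In the second case $s_i=s+1-h(x)$, where $s=s_{i-1}$ and $x$ has unit density on $(s,1)$. If $h\not\equiv0$, the set where $h(x)\ge1+s-z$ has length $\max(0,z-D-s)/a$; if $h\equiv0$, it is empty. Thus
\begin{equation}
P(z)=\int_0^z[1-P(t)]\,dt+\frac1a\int_0^{\max(0,z-D)}P(t)\,dt,
\end{equation}
with the last term absent if $h\equiv0$. The density $f=P'$ obeys $f'(z)=-f(z)+f(z-D)/a$, with $f(0)=1$ and $f=0$ for negative arguments. Solving on successive intervals of length $D$ gives the sum in Eq.~(\ref{kappa}). Hence $P=F$ on $[0,1]$ and $\langle s\rangle=\kappa$.

In view of Eq.~(\ref{dich}), it remains to show that the cycles are unequal when $\kappa(1+\xi)>1$. Let first $\xi<1$. Except with an exponentially small probability, some $i$ has $u_i+\xi<u_{i-1}<u_{i-2}$. This oscillator fires and then gets its first pulse at a phase above $\xi$. The wave that delivered this pulse meets from then on only oscillators that have already received one. Its delay stays at least $\xi$, because $d(y+q)\ge\xi$ for $q\ge\xi$. The mean of the limiting delays is $(N-K)/K<\xi$, so they are not all equal.

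If $\xi=1$, then $h\equiv0$, $F(x)=1-e^{-x}$, and $\kappa=2/e$. Every firing time is congruent modulo $1$ to one of the $u_i$. Equal cycles would have length $N/K\in(1,2)$, so some $u_i-u_j$ would be a nonzero rational number. This has probability zero, and the proof is complete.

\medskip
In particular, when every pulse resets the phase, the firing rate of a large ring tends to $2/e$.

The theorem also accounts for the first three panels of Fig.~3 in Ref.~\cite{Vilar}. We have $1-e^{-x}\le F(x)\le x$, from Eq.~(\ref{kappa}) and from $s_i\ge u_i$. Hence
\begin{equation}
\frac2e-\int_0^1h(x)\,dx\ \le\ \kappa\ \le\ \frac12+\frac{|\alpha|}2+\frac{|\epsilon|}3.
\end{equation}
Panel (a) has $(\alpha,\epsilon)=(-0.1,-0.6)$, so $\xi=1/4$ and $\kappa\le3/4<4/5$. It lies in the locked region. Panels (b) and (c) have $(-0.2,-0.6)$ and $(-0.1,-0.8)$, so $\xi=1/2$ and $\kappa\ge2/e-0.05>2/3$. They lie in the region of unequal cycles. This is the contrast that Vilar observed with $41$ oscillators.

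\section{Conclusions}

The unidirectional ring admits a global description for increasing and for decreasing response curves, whatever their sign. Every orbit is asymptotically periodic, and the states with several firings per period found in Ref.~\cite{Vilar} are trains of delays that circulate around the ring.

For $N\ge3$, almost all initial conditions synchronize exactly when the PRC is increasing and satisfies Eq.~(\ref{crit}). The assertion that excitation is also needed is thus correct if one demands synchrony on rings of all sizes, but not on a ring of a given size. For decreasing inhibitory linear curves, locking and trains with unequal cycles are separated in large rings by the explicit condition $\kappa(1+\xi)=1$.

We have not computed the sizes of the basins for increasing curves that violate Eq.~(\ref{crit}), nor the probabilities on the boundary $\kappa(1+\xi)=1$. The proofs rely on the monotonicity of the PRC and on each oscillator having a single input, so they do not extend directly to other lattices.

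\end{document}
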